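\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Th}{Th}
\newcommand{\acleq}{\operatorname{acl}^{\mathrm{eq}}(\emptyset)}
\newcommand{\ind}{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}

\begin{document}

\title{Short proofs of two theorems on finite topological rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaplan and Simon proved that the automorphism group of an ultrahomogeneous
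structure with a canonical independence relation has a cyclically dense
conjugacy class. We give a short proof: the required automorphism comes from an
ordinary back-and-forth in which each new choice is made independently. We also
give a short proof of their theorem on reducts of $\omega$-categorical
structures, which lowers the number of additional generators from two to one.
\end{abstract}

\subjclass[2020]{20B27, 03C15}
\maketitle

\section{Introduction}

Two automorphisms suffice to generate a dense subgroup of the automorphism group
of the random graph \cite{Mac}, and the same holds for the rational order
\cite{DM}. Kaplan and Simon \cite{KS} traced these and many similar results to
the presence of a \emph{canonical independence relation} (CIR), a notion of
independence which is transitive and is stationary over $\emptyset$, but may be
asymmetric. Their main theorem states that an ultrahomogeneous or
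$\omega$-categorical structure $M$ with a CIR has a \emph{strongly repulsive}
automorphism, so that $\Aut(M)$ has a cyclically dense conjugacy class
\cite[Theorem 3.12, Corollaries 3.9, 3.13 and 3.14]{KS}. Their second theorem
states that, in the absence of compact quotients, an oligomorphic closed subgroup
of $\Aut(M)$ and two more elements generate a dense subgroup
\cite[Theorem 5.11]{KS}. In this paper we give simpler proofs of both.

The proof of the first theorem in \cite{KS} rebuilds $M$ around the automorphism.
It attaches an infinite tuple of variables to each finite interval of integers,
constructs a shift-invariant type in these variables while scheduling all
amalgamation problems, realizes the type by compactness, and identifies the result
with $M$ by Fra\"iss\'e's theorem. We show that these steps can all be omitted.
We run the usual back-and-forth inside $M$, under a single rule: the image of the
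points seen so far must be independent from them over the current range. Two
short inductions, one for each transitivity axiom, show that \emph{every}
automorphism built in this way is strongly repulsive
(Theorem \ref{thm:repulsive}). The argument works for any countable homogeneous
structure, so it covers the ultrahomogeneous and $\omega$-categorical cases at
once.

For the second theorem we observe that the additional generator only has to move
certain relations. Neumann's covering lemma moves any finitely many of them, and
first order compactness moves them all. So one additional generator is enough
(Theorem \ref{thm:reduct}). In particular, the two theorems together now give
three topological generators where they previously gave four
(Corollary \ref{cor:three}).

Several of the ideas below come from earlier work. The definitions, and the
passage from repulsion to density (Lemma \ref{lem:baire}), are from \cite{KS},
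and our two inductions are a version of the transitivity computation made there.
The use of a shift-like automorphism to get a cyclically dense conjugacy class
appears already in Kechris and Rosendal \cite{KR}. Kwiatkowska and Malicki
\cite{KM} construct such an automorphism by finite approximations, under a
different hypothesis, by running through a list of pairs of partial automorphisms.
Making independent choices in a back-and-forth is a familiar technique, see Tent
and Ziegler \cite{TZ} and, for asymmetric relations, Li \cite{Li}. As for the
second theorem, Neumann's lemma is used in \cite[Theorem 5.4]{KS} to get one
additional generator when there are only finitely many intermediate closed groups.
Our compactness step, which removes that restriction, is the standard argument that
countable $\omega$-categorical structures are resplendent (cf.\ \cite{BS}). A
related result of Evans and Tsankov \cite{ET} is that a closed oligomorphic group
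is not the union of its open subgroups of infinite index; the subgroups that we
must avoid need not be open. Apart from the original ones, we know of no earlier
proofs of the two theorems in this generality. No result of \cite{KS} is used in
our proofs, and references to that paper follow the numbering of its arXiv version.

\section{Preliminaries}

\subsection{Homogeneous and $\omega$-categorical structures}

Throughout, $M$ is a countable structure in a countable language $L$, and
$G=\Aut(M)$. This is a Polish group, with basic open sets
$\{g\in G\mid g(a)=b\}$ for finite tuples $a,b$. We write $a\equiv_C b$ if $a$
and $b$ have the same type over $C$, and omit $C$ when it is empty. The union
$A\cup B$ is sometimes written $AB$.

We call $M$ \emph{homogeneous} if any two finite tuples with the same type lie in
the same $G$-orbit. Ultrahomogeneous structures are homogeneous, since tuples with
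the same type generate isomorphic substructures. A \emph{partial automorphism} is
the restriction of an element of $G$ to a finite set. A group of permutations of
$M$ is \emph{oligomorphic} if it has finitely many orbits on each $M^n$.

\begin{fact}[Engeler, Ryll-Nardzewski, Svenonius; see {\cite[Section 7.3]{Hod}}]
\label{fact:RN}
A countably infinite structure $M$ is $\omega$-categorical iff $G$ is
oligomorphic. In that case $M$ is homogeneous, and every $G$-invariant subset of
$M^n$ is $\emptyset$-definable.
\end{fact}

\subsection{Compact quotients and subgroups of infinite index}
\label{subsec:compact}

Let $M$ be $\omega$-categorical. The group $G$ acts on $\acleq$, the set of
imaginary elements with finite orbit. This set contains the classes of every
$\emptyset$-definable equivalence relation on $M^n$ with finitely many classes.

\begin{defn}[{\cite[Definition 2.9]{KS}}]
For $H\leq G$, the pair $(G,H)$ has \emph{no compact quotients} if each element
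of $G$ agrees on $\acleq$ with some element of $H$.
\end{defn}

If $G$ has no nontrivial compact Hausdorff quotient, then it acts trivially on
each finite orbit of imaginaries, so this condition holds for every $H\leq G$.

We include the short proof of Neumann's covering lemma.

\begin{fact}[{\cite{Neu}}]\label{fact:neumann}
No group is covered by finitely many left cosets of subgroups of infinite index.
\end{fact}

\begin{proof}
Take such a cover which involves as few distinct subgroups $K_1,\dots,K_r$ as
possible. Some left coset of $K_r$ does not occur in it, and is therefore covered
by finitely many left cosets of $K_1,\dots,K_{r-1}$. By translation, so is every
left coset of $K_r$. Hence $K_r$ can be eliminated, a contradiction.
\end{proof}

\section{Getting a cyclically dense conjugacy class}

In this section $M$ is homogeneous.

\begin{defn}
A topological group is \emph{topologically $n$-generated} if some $n$ elements
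generate a dense subgroup. It has a \emph{cyclically dense conjugacy class} if
$\{\sigma^{-n}\tau\sigma^{n}\mid n\in\mathbb Z\}$ is dense for some elements
$\sigma,\tau$; it is then topologically $2$-generated.
\end{defn}

\begin{defn}[{\cite[Definitions 3.3 and 3.4]{KS}}]
Write $A\ind^{ns}B$ (for non-splitting) if $ab\equiv ab'$ whenever $a$ is a tuple
from $A$ and $b\equiv b'$ are tuples from $B$. Call $\sigma\in G$ \emph{strongly
repulsive} if, for each finite $A\subseteq M$, both $A\ind^{ns}\sigma^n(A)$ and
$\sigma^n(A)\ind^{ns}A$ hold for all large $n$.
\end{defn}

\begin{lem}\label{lem:baire}
Let $\sigma\in G$ be strongly repulsive, let $1\leq r\leq\omega$, and identify
$\sigma$ with $(\sigma,\sigma,\dots)\in G^r$. Then for comeager many
$\tau\in G^r$, both $\{\sigma^{-n}\tau\sigma^{n}\mid n<\omega\}$ and
$\{\sigma^{n}\tau\sigma^{-n}\mid n<\omega\}$ are dense in $G^r$.
\end{lem}

\begin{proof}
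We first show that for nonempty basic open sets $U,V\subseteq G^r$,
\begin{equation}\label{eq:mixing}
\sigma^nU\sigma^{-n}\cap V\neq\emptyset\quad\text{for all large }n.
\end{equation}
Only finitely many coordinates are constrained, so we may assume $r=1$. Write
$U=\{g\mid g(a)=b\}$ and $V=\{g\mid g(c)=d\}$, so that $a\equiv b$ and
$c\equiv d$. Repulsion, applied to the set of entries of $abcd$, gives
$c\,\sigma^n(a)\equiv c\,\sigma^n(b)\equiv d\,\sigma^n(b)$ for all large $n$. An
automorphism taking the first of these tuples to the last lies in
$\sigma^nU\sigma^{-n}\cap V$.

By \eqref{eq:mixing}, the open set $\bigcup_{n<\omega}\sigma^nU\sigma^{-n}$ is
dense. Exchanging $U$ and $V$ shows that so is
$\bigcup_{n<\omega}\sigma^{-n}U\sigma^{n}$. Any $\tau$ which lies in these two
sets for each of the countably many $U$ is as required.
\end{proof}

\begin{defn}[{\cite[Definition 3.10]{KS}}]
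A \emph{canonical independence relation} (CIR) on $M$ is a $G$-invariant relation
$A\ind_CB$ between finite subsets of $M$ with the properties below. We omit $C$
when it is empty, and a tuple stands for its set of entries.
\begin{itemize}
\item (Existence) $A\ind_CC$ and $C\ind_CA$.
\item (Monotonicity) $A\ind_CB$ implies $A'\ind_CB'$ for all $A'\subseteq A$ and
$B'\subseteq B$.
\item (Extension) Given $A\ind_CB$ and a finite tuple $d$, some $d'\equiv_{BC}d$
satisfies $A\ind_CBd'$.
\item (Right transitivity) $A\ind_CD$ and $A\ind_{CD}B$ imply $A\ind_CBD$.
\item (Left transitivity) $D\ind_CB$ and $A\ind_{CD}B$ imply $AD\ind_CB$.
\item (Stationarity over $\emptyset$) $a\ind b$, $a'\ind b'$, $a\equiv a'$ and
$b\equiv b'$ imply $ab\equiv a'b'$.
\end{itemize}
\end{defn}

Existence, extension, monotonicity and the homogeneity of $M$ give:
\begin{equation}\label{eq:move}
\text{for all finite $A,B,C$, some $g\in G$ fixes $C$ pointwise and satisfies }
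A\ind_Cg(B).
\end{equation}

\begin{thm}\label{thm:repulsive}
Let $M$ be a countable homogeneous structure with a CIR $\ind$. Then there is
$\sigma\in G$ such that, for each finite $A\subseteq M$, we have
$A\ind\sigma^n(A)$ for all large $n$. In particular, $\sigma$ is strongly
repulsive.
\end{thm}

\begin{proof}
Enumerate $M$ as $m_1,m_2,\dots$. We define partial automorphisms $p_k$ with
domain $A_k$ and range $B_k$, starting from $p_0=\emptyset$. Given $p_{k-1}$, put
\[
D_k=A_{k-1}\cup B_{k-1}\cup\{m_1,\dots,m_k\}.
\]
Extend $p_{k-1}$ to an automorphism and compose it with an element given by
\eqref{eq:move}. This yields $h_k\in G$ extending $p_{k-1}$ such that
$D_k\ind_{B_{k-1}}h_k(D_k)$. Let $p_k$ be the restriction of $h_k$ with domain
$D_k$ if $k$ is odd, and with range $D_k$ if $k$ is even. In both cases $p_k$
extends $p_{k-1}$, and $\sigma=\bigcup_kp_k$ is an automorphism of $M$. Moreover,
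\[
D_k\ind_{B_{k-1}}\sigma(D_k)\qquad\text{for all }k\geq1.
\]
Indeed, for odd $k$ we have $\sigma(D_k)=h_k(D_k)$. For even $k$, apply the
automorphism $\sigma h_k^{-1}$, which fixes $D_k$ pointwise.

Put $C_k=\sigma^{\lfloor k/2\rfloor}(A_k)$, so $C_0=\emptyset$. For $k\geq1$, the
map $\sigma^{\lfloor(k-1)/2\rfloor}$ sends $A_{k-1}$, $B_{k-1}$ and $D_k$ onto
$C_{k-1}$, $\sigma(C_{k-1})$ and $C_k$ respectively. (For the last of these, note
that $D_k=A_k$ when $k$ is odd and $D_k=\sigma(A_k)$ when $k$ is even.) Hence
\begin{equation}\label{eq:chain}
C_{k-1}\cup\sigma(C_{k-1})\subseteq C_k
\qquad\text{and}\qquad
C_k\ind_{\sigma(C_{k-1})}\sigma(C_k).
\end{equation}
Let $P=\bigcup_kC_k$. This is an increasing union, and $\sigma(P)\subseteq P$.

\begin{claim}\label{claim:right}
For $k\geq1$ and finite $B\subseteq P$, we have
$C_k\ind_{\sigma(C_{k-1})}\sigma(B)$.
\end{claim}

\begin{proof}
By monotonicity we may take $B=C_n$ with $n\geq k$. The case $n=k$ is
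\eqref{eq:chain}. Suppose that $C_k\ind_{\sigma(C_{k-1})}\sigma(C_n)$. By
\eqref{eq:chain} for $n+1$ and monotonicity,
$C_k\ind_{\sigma(C_n)}\sigma(C_{n+1})$. Since $C_{k-1}\subseteq C_n\subseteq
C_{n+1}$, right transitivity gives $C_k\ind_{\sigma(C_{k-1})}\sigma(C_{n+1})$.
\end{proof}

\begin{claim}\label{claim:left}
For $k\geq0$ and finite $B\subseteq P$, we have $C_k\ind\sigma^k(B)$.
\end{claim}

\begin{proof}
We use induction on $k$, the case $k=0$ being existence. For $k\geq1$, applying
$\sigma$ to the induction hypothesis gives $\sigma(C_{k-1})\ind\sigma^k(B)$.
Claim \ref{claim:right}, for the set $\sigma^{k-1}(B)\subseteq P$, gives
$C_k\ind_{\sigma(C_{k-1})}\sigma^k(B)$. Now use left transitivity.
\end{proof}

For $n\geq k$, Claim \ref{claim:left} with $B=\sigma^{n-k}(C_k)$ gives
$C_k\ind\sigma^n(C_k)$, and so $A_k\ind\sigma^n(A_k)$ by invariance. Every finite
set lies in some $A_k$, so the first assertion follows by monotonicity.

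Finally, suppose that $A\ind B$, that $a$ is a tuple from $A$, and that
$b\equiv b'$ are tuples from $B$. Then $a\ind b$ and $a\ind b'$, so
$ab\equiv ab'$ by stationarity. Thus $A\ind^{ns}B$, and the same reasoning on the
left side gives $B\ind^{ns}A$. Hence $\sigma$ is strongly repulsive.
\end{proof}

Lemma \ref{lem:baire} and the Baire category theorem now give the rest of the
main theorem of \cite{KS}.

\begin{cor}\label{cor:dense}
Let $M$ be a countable structure with a CIR which is ultrahomogeneous,
$\omega$-categorical, or merely homogeneous, and let $1\leq r\leq\omega$. Then
there is $\sigma\in G^r$ such that $\{\sigma^{n}\tau\sigma^{-n}\mid n<\omega\}$ is
dense in $G^r$ for comeager many $\tau\in G^r$. In particular, $G^r$ has a
cyclically dense conjugacy class and is topologically $2$-generated.
\end{cor}

\begin{rem}
In \cite[Theorem 3.12]{KS} it is also assumed that $A\ind_CB$ depends only on the
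substructures generated by $A$, $B$ and $C$. We did not need this. Note also that
stationarity enters only in the last paragraph of the proof, so the first
assertion of Theorem \ref{thm:repulsive} holds without it.
\end{rem}

\section{Passing finite topological rank to reducts}

The next theorem is \cite[Theorem 5.11]{KS} with one additional generator in place
of two.

\begin{thm}\label{thm:reduct}
Let $M$ be countable and $\omega$-categorical. Suppose that $H\leq G$ is
oligomorphic and that $(G,H)$ has no compact quotients. Then there is $g\in G$
such that $\langle H,g\rangle$ is dense in $G$.
\end{thm}

\begin{proof}
Let $\mathcal X$ be the family of all sets $X\subseteq M^n$, for $n\geq1$, which
are $H$-invariant but not $G$-invariant. It is countable, as $H$ is oligomorphic.
It suffices to find $g\in G$ with $g(X)\neq X$ for all $X\in\mathcal X$. Indeed,
an orbit of $\langle H,g\rangle$ on $M^n$ is preserved by $H$ and by $g$, so it
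cannot belong to $\mathcal X$, and must be $G$-invariant. Then
$\langle H,g\rangle$ and $G$ have the same orbits on finite tuples, which means
that $\langle H,g\rangle$ is dense.

\begin{claim}\label{claim:index}
The setwise stabilizer in $G$ of each $X\in\mathcal X$ has infinite index.
\end{claim}

\begin{proof}
Otherwise $X\subseteq M^n$ has finitely many $G$-translates. Call two $n$-tuples
equivalent if they belong to the same translates. This equivalence relation has
finitely many classes and is $G$-invariant, hence $\emptyset$-definable by
Fact \ref{fact:RN}. So its classes lie in $\acleq$, and each $g\in G$ permutes
them in the same way as some $h\in H$. Since $X$ is a union of classes,
$g(X)=h(X)=X$. Thus $X$ is $G$-invariant, a contradiction.
\end{proof}

Expand $M$ to $M'$ by adding a predicate $R_X$ for each $X\in\mathcal X$. As
$H\leq\Aut(M')$, the structure $M'$ is $\omega$-categorical by
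Fact \ref{fact:RN}. Let $f$ be a new unary function symbol. Let $T$ consist of
$\Th(M')$, axioms saying that $f$ is an automorphism of the reduct to $L$, and the
sentences
\[
\exists x_1\dots x_n\ \neg\bigl(R_X(x_1,\dots,x_n)\leftrightarrow
R_X(f(x_1),\dots,f(x_n))\bigr)\qquad(X\in\mathcal X,\ X\subseteq M^n).
\]
By Claim \ref{claim:index} and Fact \ref{fact:neumann}, for any finitely many
members of $\mathcal X$ some element of $G$ stabilizes none of them. So every
finite part of $T$ holds in an expansion of $M'$. By compactness and
L\"owenheim--Skolem, $T$ has a countable model $(N',f)$, where
$N'\models\Th(M')$. By $\omega$-categoricity $N'\cong M'$, and an isomorphism
carries $f$ to the required $g$.
\end{proof}

\begin{cor}\label{cor:three}
In the setting of Theorem \ref{thm:reduct}, if $H$ is topologically $n$-generated
then $G$ is topologically $(n+1)$-generated. In particular, if $G$ has no
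nontrivial compact Hausdorff quotient and $M$ has an $\omega$-categorical
expansion with a CIR, then $G$ is topologically $3$-generated.
\end{cor}

\begin{proof}
For the first statement, add $g$ to the topological generators of $H$. For the
second, let $H$ be the automorphism group of the expansion. It is oligomorphic by
Fact \ref{fact:RN} and topologically $2$-generated by Corollary \ref{cor:dense},
and $(G,H)$ has no compact quotients by Section \ref{subsec:compact}.
\end{proof}

\section{Further questions}

Our proofs do not address whether an expansion as in Corollary \ref{cor:three}
always exists, which is \cite[Conjecture 7.1]{KS}. They also leave open whether
the bound in that corollary is sharp.

\begin{question}
Suppose that $M$ has an $\omega$-categorical expansion with a CIR, and that
$\Aut(M)$ has no nontrivial compact Hausdorff quotient. Must $\Aut(M)$ be
topologically $2$-generated?
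\end{question}

\end{document}
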